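\documentclass[leqno,final]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{An unfitted interface penalty finite element method for problems with sign-changing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interface penalty finite element method is proposed for transmission problems whose leading coefficient changes sign across a Lipschitz interface. The mesh is shape regular and otherwise unrelated to the interface, and there is no volume stabilization and no dual unknown. With a complex penalty the method is uniformly stable for every well-posed problem. With a real penalty it is Hermitian, and it is stable for all contrasts outside the critical interval. Both versions have optimal order and are free of spurious eigenvalues. The method extends to the three dimensional Maxwell equations with a sign-changing, possibly dispersive, permittivity.
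\end{abstract}

\section{Introduction}\label{sec-1}
Let $\Om\subset\R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron, and let $\Om_1$ be a Lipschitz open set with $\overline\Om_1\subset\Om$. Put $\Ga=\partial\Om_1$ and $\Om_2=\Om\setminus\overline\Om_1$. We study the problem
\begin{equation}\label{eP}
-\dv(\si\na u)+cu=f\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad
\si=\begin{cases}-\si_1&\text{in }\Om_1,\\ \phantom{-}\si_2&\text{in }\Om_2.\end{cases}
\end{equation}
Here $c\in L^\infty(\Om)$ is real, and $\si_1,\si_2$ are bounded, Lipschitz, real symmetric and uniformly positive definite matrix fields on $\R^d$. For $d=3$ we also study the Maxwell problem with permittivity $\si$,
\begin{equation}\label{eM}
\curl(\mu^{-1}\curl E)-\lambda\si E=f\ \text{ in }\Om,\qquad E\times\bn=0\ \text{ on }\partial\Om.
\end{equation}
Such problems describe metallic particles at optical frequencies.

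Problem \eqref{eP} is not coercive, even up to a compact perturbation. For constant scalar $\si_i$ it is of Fredholm type unless the contrast $\si_1/\si_2$ lies in a critical set. This set is $\{1\}$ for a smooth interface and an interval for a polygon \cite{bcc12}. Galerkin discretizations do not inherit well-posedness: Halla and Oberender \cite{ho24} proved that the standard finite element method can be unstable at a noncritical contrast.

Several remedies are known. \emph{$T$-conforming meshes} \cite{cc13,bcc18} are locally symmetric about the interface and make the standard method stable. They are also the basis of the convergence results for eigenvalues \cite{ccc17,halla23} and for three dimensional edge elements \cite{ciarlet22}. They are available for polygons and some special geometries, but not for general interfaces in three dimensions. The \emph{optimization-based methods} \cite{al24,clr23} need only uniqueness of the solution, and solve the source problem through a regularized control problem. The \emph{stabilized hybridized Nitsche method} of Burman, Ern and Preuss \cite{bep24} has optimal order for smooth solutions on general fitted meshes. It is a primal--dual method with volume stabilization. The \emph{reflection method} of Halla, Hohage and Oberender \cite{hho24} treats scalar dispersive eigenvalue problems. It needs a $C^{1,1}$ interface and builds a reflection operator into the discrete form.

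To our knowledge, two questions have remained open. Is there a Hermitian finite element method that converges, and approximates the spectrum correctly, for general interfaces and general meshes up to the critical interval? Can the three dimensional problem \eqref{eM} be treated in the same generality? We answer both affirmatively.
\begin{itemize}
\item With a nonreal penalty, our method is uniformly stable whenever \eqref{eP} is well posed. With a real penalty it is Hermitian, and it is stable for well-posed problems outside the critical interval (Theorem~\ref{tstab} and Remark~\ref{rdom}).
\item It converges for every $f\in L^2(\Om)$, with optimal order both for smooth and for singular solutions. Eigenvalues converge with twice that order, and none is spurious (Theorems~\ref{terr} and~\ref{teig}).
\item Combined with edge elements, it converges for \eqref{eM} and is spectrally correct for dispersive permittivities (Theorems~\ref{tmax} and~\ref{tdisp}).
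\end{itemize}

Our starting point is the observation of Wu and Xiao \cite{wx10} that a cut cell always has one good side. They write the mean flux as the flux from that side plus a multiple of the flux jump. An inverse trace inequality is then needed on the good side only, and they prove it along rays from an apex. Since the exact flux has no jump, we use the flux from the good side itself, and we also obtain our inequality along rays. The new step is to do this on cells of a size $H$ that is a fixed multiple of the mesh size $h$, after projecting the flux onto polynomials. The resulting form is bounded on the whole broken $H^1$ space, and its interface terms hardly see oscillations of wavelength much smaller than $H$. Such oscillations therefore meet two separate problems of definite sign and cannot resonate. Longer waves are resolved by the mesh and behave as in the continuous problem.

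Several ingredients have precedents. Taking the flux from the larger part of a cut cell appears in \cite{lr18}. A coarse interface scale recalls the mesh ratio condition for Lagrange multipliers \cite{b73}, and imaginary penalties were used for the Helmholtz equation in \cite{fw09}. Our smoothing argument is a variant of Savar\'e's translation method \cite{s98}. The test function for the real penalty comes from $T$-coercivity \cite{bcc12}, and the reduction of \eqref{eM} to a scalar problem follows \cite{bcc14,ciarlet22}.

The method is defined in Section~\ref{sec-2}, and Section~\ref{sec-3} collects four lemmas. Sections~\ref{sec-4} and~\ref{sec-5} treat \eqref{eP} and \eqref{eM}, respectively. Two proofs are postponed to Section~\ref{sec-6}.

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the geometry, the coefficients, the penalty parameter, the polynomial degree and the shape regularity. It never depends on $h$, $H$, the parameters $\de,\ep$ used below, or the position of $\Ga$ in the mesh.

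\section{Formulation of the interface penalty finite element methods}\label{sec-2}
Functions are complex valued. The inner products of $L^2(\Om)$ and $L^2(\Ga)$ are $(\cdot,\cdot)$ and $\ip\cdot\cdot$, with norms $\norm\cdot_0$ and $\norm\cdot_\Ga$. Let
\[
X_1=H^1(\Om_1),\qquad X_2=\{v\in H^1(\Om_2):v|_{\partial\Om}=0\},\qquad X=X_1\times X_2 .
\]
We regard $v=(v_1,v_2)\in X$ as a function on $\Om$ and take its gradient piecewise. We set $\norm v_1^2=\norm{\na v}_0^2+\norm v_0^2$ and $[v]=v_1-v_2$ on $\Ga$. The normal $\bn$ on $\Ga$ points out of $\Om_1$. We write $v_i^e\in H^1_0(\Om)$ for a bounded extension of $v_i$. Define
\[
a(u,v)=(\si\na u,\na v)+(cu,v),\qquad A_i(u,v)=\int_{\Om_i}\si_i\na u\cdot\na\bar v,\qquad A=A_1+A_2,
\]
and abbreviate $A_i(v)=A_i(v,v)$, $A(v)=A(v,v)$. Problem \eqref{eP} is well posed if and only if
\begin{equation}\tag{W}\label{W}
\norm w_1\lesssim\sup_{z\in H^1_0(\Om)}\frac{|a(w,z)|}{\norm z_1}\qquad\forall w\in H^1_0(\Om).
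\end{equation}

Let $U_h\subset H^1_0(\Om)$ be the Lagrange space of fixed degree $p\ge1$ on a conforming, shape regular simplicial mesh of $\Om$ with maximal diameter $h$. As in \cite{hh02,wx10}, we use
\[
V_h=\{(z_1|_{\Om_1},z_2|_{\Om_2}):z_1,z_2\in U_h\}\subset X .
\]
Independently of the mesh, divide $\R^d$ into half-open cubes of side $H$. Let $\mathcal Q_H$ be the set of cubes that meet $\Ga$, and let $\Om_H$ be their union. We always assume $h\le H\le H_0$, where $H_0\le1$ depends only on the geometry and is small enough that $\overline\Om_H\subset\Om$.

For $Q\in\mathcal Q_H$ let $D_Q$ be the one of $Q\cap\Om_1$ and $Q\cap\Om_2$ with the larger volume. Let $\Pi_Q$ be the $L^2(D_Q)$-orthogonal projection onto $\mathcal P_{p-1}^d$, the vector polynomials of degree at most $p-1$. The \emph{one-sided flux} of $\tau\in L^2(\Om)^d$ is
\[
\La\tau=(\Pi_Q\tau)\cdot\bn\quad\text{on }\Ga\cap Q,\qquad Q\in\mathcal Q_H .
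\]
For $\ga\in\mathbb C$ and $u,v\in X$ put
\begin{equation}\label{eaH}
a_H(u,v)=a(u,v)-\ip{\La(\si\na u)}{[v]}-\ip{[u]}{\La(\bar\si\na v)}+\frac\ga H\ip{[u]}{[v]} .
\end{equation}
The bar on $\si$ matters only in Section~\ref{sec-5}. The method is to find $u_h\in V_h$ with
\begin{equation}\label{eipfem}
a_H(u_h,v_h)=(f,v_h)\qquad\forall v_h\in V_h .
\end{equation}
We measure errors in the norm given by $\tn v^2=\norm v_1^2+H^{-1}\norm{[v]}_\Ga^2$.

Let $\{i,j\}=\{1,2\}$. We say that \emph{side $i$ is dominated} if there are $\theta<1$ and a bounded linear map $R:X_j\to X_i$ such that
\begin{equation}\label{edom}
Rw=w\ \text{ on }\Ga,\qquad A_i(Rw)\le\theta A_j(w)+C\norm w_{L^2(\Om_j)}^2\qquad\forall w\in X_j .
\end{equation}
Let $\varsigma_1=-1$ and $\varsigma_2=1$ be the signs of $\si$, and let $C_0$ be the constant of Lemma~\ref{ltrace} below. We consider two choices of the penalty:
\begin{itemize}
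\item[(C)] $\operatorname{Im}\ga\ne0$;
\item[(R)] side $i$ is dominated, and $\ga=\varsigma_i\ga_0$ with $\ga_0>2C_0\norm{\si_i}_{L^\infty}$.
\end{itemize}
In case (R) the form $a_H$ is Hermitian. The map $R$ is used only in the analysis.

\begin{remark}\label{rdom}\rm
Condition \eqref{edom} is the usual hypothesis of $T$-coercivity. To see its scope, take $\si_1=\kappa>0$ and $\si_2=1$. Give $H^{1/2}(\Ga)$ the inner products $(\cdot,\cdot)_{(l)}$, $l=1,2$, induced by extension to $X_l$ with minimal $H^1$ norm. Define $B$ by $(\phi,\psi)_{(1)}=(B\phi,\psi)_{(2)}$. Then \eqref{eP} is Fredholm exactly when $I-\kappa B$ is.

If $\kappa\max\operatorname{spec}_{\rm ess}B<1$, then $\kappa B$ is bounded above by a constant less than $1$ plus a compact operator. Minimal extension and Ehrling's lemma then show that side $1$ is dominated. Likewise, side $2$ is dominated if $\kappa\min\operatorname{spec}_{\rm ess}B>1$. So (R) is available for every $\kappa$ outside the smallest interval containing the critical set. We call this the critical interval.
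\end{remark}

\section{Some preliminary lemmas}\label{sec-3}
The first lemma replaces the one-sided inverse trace inequality of \cite{wx10}. The second provides a smoothing operator that almost does not increase the energy on either side. Both are proved in Section~\ref{sec-6}.

\begin{lemma}\label{ltrace}
There is a constant $C_0$ such that, for all $Q\in\mathcal Q_H$ and $q\in\mathcal P_{p-1}^d$,
\[
\sup_Q|q|^2\lesssim H^{-d}\norm q_{L^2(D_Q)}^2,\qquad H\norm q_{L^2(\Ga\cap Q)}^2\le C_0\norm q_{L^2(D_Q)}^2 .
\]
\end{lemma}

It follows that
\begin{equation}\label{eLa}
H\norm{\La\tau}_\Ga^2\le C_0\norm\tau_{L^2(\Om_H)}^2\qquad\forall\tau\in L^2(\Om)^d .
\end{equation}
Hence $|a_H(u,v)|\lesssim\tn u\,\tn v$ for all $u,v\in X$. Extending $\si_l\na v_l$ by zero, we also obtain
\begin{equation}\label{eyoung}
2|\ip{\La(\si_l\na v_l)}{[v]}|\le\tfrac12A_l(v)+2C_0\norm{\si_l}_{L^\infty}H^{-1}\norm{[v]}_\Ga^2,\qquad l=1,2 .
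\end{equation}

\begin{lemma}\label{lsmooth}
For $0<\de\le H_0$ there is a linear map $S_\de:X\to X$ such that each $(S_\de v)_i$ is the restriction of a function in $H^2(\Om)\cap H^1_0(\Om)$, denoted in the same way, and
\begin{gather}
\de^{-1}\norm{v-S_\de v}_0+\norm{(S_\de v)_i}_{H^1(\Om)}+\de\norm{(S_\de v)_i}_{H^2(\Om)}\lesssim\norm v_1,\label{eS1}\\
A(S_\de v)\le A(v)+C\de\norm v_1^2 .\label{eS2}
\end{gather}
\end{lemma}

We will often use the trace inequality
\begin{equation}\label{etr}
\norm{v_i}_\Ga^2\lesssim\norm{v_i}_{L^2(\Om_i)}\norm{v_i}_{H^1(\Om_i)} .
\end{equation}
Oscillation at scale $\de$ is measured by $N_\de(v)=\norm{\na v}_0+\de^{-1}\norm v_0$. The next lemma shows that the interface terms are negligible on oscillating test functions.

\begin{lemma}\label{losc}
For $0<\de\le H$ and $u,v\in X$ we have $\tn v\lesssim N_\de(v)$ and
\[
|a_H(u,v)-(\si\na u,\na v)|\lesssim(\de/H)^{1/4}\,\tn u\,N_\de(v).
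\]
\end{lemma}
\begin{proof}
By \eqref{etr}, $\norm{v_i}_\Ga\lesssim\de^{1/2}N_\de(v)$. This proves the first claim. Together with \eqref{eLa}, it bounds the terms $(cu,v)$, $\ip{\La(\si\na u)}{[v]}$ and $\ga H^{-1}\ip{[u]}{[v]}$ by $C(\de/H)^{1/2}\tn uN_\de(v)$.

To treat the remaining term, define $\ell_Q\in\mathcal P_{p-1}^d$ by
\[
\int_{D_Q}\ell_Q\cdot\bar q=\int_{\Ga\cap Q}[u]\,\bar q\cdot\bn\qquad\forall q\in\mathcal P_{p-1}^d .
\]
Then $\ip{[u]}{\La(\si\na v)}=\sum_Q\int_{D_Q}\si\ell_Q\cdot\na\bar v$. Put $m_Q=H^{-1/2}\norm{[u]}_{L^2(\Ga\cap Q)}$, so that $\sum_Qm_Q^2\le\tn u^2$. Lemma~\ref{ltrace} and the inverse inequality on a cube give
\[
\sup_Q\big(|\ell_Q|+H|\na\ell_Q|\big)\lesssim H^{-d/2}m_Q .
\]
Let $b=(\de H)^{1/2}$ and $\chi=\min\{1,b^{-1}\operatorname{dist}(\cdot,\R^d\setminus Q)\}$. The part of $Q$ where $\chi<1$ has volume $\lesssim bH^{d-1}$. Hence
\[
\Big|\int_{D_Q}(1-\chi)\si\ell_Q\cdot\na\bar v\Big|\lesssim(b/H)^{1/2}m_Q\norm{\na v}_{L^2(Q)} .
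\]
If $D_Q\subset\Om_i$, then $\chi\si_i\ell_Q$ is a Lipschitz field that vanishes outside $Q$. Integration by parts on $\Om_i$ gives
\[
\Big|\int_{D_Q}\chi\si\ell_Q\cdot\na\bar v\Big|\lesssim m_Q\big(b^{-1}\norm v_{L^2(Q)}+H^{-1/2}\norm{v_i}_{L^2(\Ga\cap Q)}\big).
\]
Summing over $Q$, we get the factor $(b/H)^{1/2}+\de/b+(\de/H)^{1/2}\lesssim(\de/H)^{1/4}$.
\end{proof}

For $\tau\in H(\dv;\Om)$ and $v\in X$ define
\[
\Phi_H(\tau,v)=(\tau,\na v)+(\dv\tau,v)-\ip{\La\tau}{[v]},\qquad\eta_H(\tau)=\sup_{v\in X}\frac{|\Phi_H(\tau,v)|}{\tn v}.
\]
Note that $\Phi_H(\tau,v)=0$ for $v\in H^1_0(\Om)$. If $u$ solves \eqref{eP} with $f\in L^2(\Om)$, then
\begin{equation}\label{econs}
a_H(u,v)=(f,v)+\Phi_H(\si\na u,v)\qquad\forall v\in X .
\end{equation}

\begin{lemma}\label{lcons}
Let $\tau\in H(\dv;\Om)$.
\begin{enumerate}
\item[{\rm(i)}] If $1/2<s\le p$, then $\eta_H(\tau)\lesssim H^s\sum_i\norm\tau_{H^s(\Om_i)}$.
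\item[{\rm(ii)}] $\displaystyle\eta_H(\tau)\lesssim\inf_{t\in H^1(\Om)^d}\big(\norm{\tau-t}_0+H\norm t_{H^1(\Om)}\big)+H\norm{\dv\tau}_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $\Phi_H(\tau,v)=\ip{\tau\cdot\bn-\La\tau}{[v]}$, and $\tau\cdot\bn$ may be taken from either side. Let $\tau_i\in H^s(\R^d)^d$ be a bounded extension of $\tau|_{\Om_i}$, and suppose $D_Q\subset\Om_i$. The Bramble--Hilbert lemma and the scaled trace inequality give $q\in\mathcal P_{p-1}^d$ with
\[
H^{1/2}\norm{\tau_i-q}_{L^2(\Ga\cap Q)}+\norm{\tau_i-q}_{L^2(Q)}\lesssim H^s\norm{\tau_i}_{H^s(Q^*)},
\]
where $Q^*$ is a concentric cube of comparable size. Apply Lemma~\ref{ltrace} to $\Pi_Q\tau-q=\Pi_Q(\tau_i-q)$, and sum over $Q$.

(ii) By (i), $\eta_H(t)\lesssim H\norm t_{H^1(\Om)}$. Let $g=\tau-t$. Given $v\in X$, set
\[
\psi=\max\{0,1-H^{-1}\operatorname{dist}(\cdot,\Ga)\}\,(v_1-v_2^e)\ \text{ in }\Om_1,\qquad\psi=0\ \text{ in }\Om_2 .
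\]
Integration along vertical lines in the Lipschitz charts shows that any $w\in X_1$ has squared $L^2$ norm $\lesssim H\norm w_\Ga^2+H^2\norm{\na w}_{L^2(\Om_1)}^2$ on the strip of width $H$ along $\Ga$. Hence $N_H(\psi)\lesssim\tn v$. Since $v-\psi\in H^1_0(\Om)$, we obtain from \eqref{eLa}
\[
|\Phi_H(g,v)|=|\Phi_H(g,\psi)|\lesssim\big(\norm g_0+H\norm{\dv g}_0\big)\tn v .
\]
This proves (ii).
\end{proof}

Finally, the Scott--Zhang operator $I:H^1_0(\Om)\to U_h$ \cite{sz90} satisfies
\begin{equation}\label{eSZ}
N_h(z-Iz)\lesssim h^s\norm z_{H^{1+s}(\Om)},\qquad0\le s\le p .
\end{equation}
We approximate elements of $X$ in $V_h$ by applying $I$ to an extension of each component.

\section{Error estimates for the scalar problem}\label{sec-4}
For $u\in V_h$ define the discrete and the full residual norms
\[
\rho_h(u)=\sup_{v\in V_h}\frac{|a_H(u,v)|}{\tn v},\qquad\rho(u)=\sup_{v\in X}\frac{|a_H(u,v)|}{\tn v}.
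\]
The main step is to show that a function with a small discrete residual is close to a smooth one, and hence has a small full residual.

\begin{lemma}\label{lkey}
Let $0<\ep<1$, $\de=\ep H$ and $h\le\ep^2H$. If $u\in V_h$ satisfies $\tn u=1$ and $\rho_h(u)\le\ep^2$, then
\[
\norm{u-S_\de u}_1\lesssim\ep^{1/8},\qquad\rho(u)\lesssim\ep^{1/8}.
\]
\end{lemma}
\begin{proof}
Let $y=u-S_\de u$. By \eqref{eS1}, $N_\de(y)\lesssim1$. By \eqref{eS2},
\begin{equation}\label{ekey1}
A(y)=2\operatorname{Re}A(u,y)+A(S_\de u)-A(u)\le2|A(u,y)|+C\de .
\end{equation}
By \eqref{eS1} and \eqref{eSZ} there is $w_h\in V_h$ with $N_h(S_\de u-w_h)\lesssim h/\de\le\ep$. So $y_h=u-w_h\in V_h$ satisfies $N_\de(y_h)\lesssim1$ and $\norm{\na(y-y_h)}_0\lesssim\ep$.

The function $\check y=(-y_{h,1},y_{h,2})$ also lies in $V_h$, and $N_\de(\check y)=N_\de(y_h)$. Lemma~\ref{losc} gives $\tn{\check y}\lesssim1$ and
\[
|A(u,y_h)|=|(\si\na u,\na\check y)|\lesssim|a_H(u,\check y)|+\ep^{1/4}\lesssim\ep^{1/4}.
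\]
Now \eqref{ekey1} yields $A(y)\lesssim\ep^{1/4}$. Since $\norm y_0\lesssim\de\le\ep$, the first estimate follows.

Next let $z\in X$ with $\tn z=1$. By \eqref{eSZ} there is $z_h\in V_h$ such that $v=z-z_h$ satisfies $N_h(v)\lesssim1$. We apply Lemma~\ref{losc} at scale $h$. It gives $\tn{z_h}\lesssim1$, so that $|a_H(u,z_h)|\lesssim\ep^2$. It also gives
\[
|a_H(u,v)|\lesssim(h/H)^{1/4}+|(\si\na y,\na v)|+|(\si\na S_\de u,\na v)| .
\]
The first two terms are $\lesssim\ep^{1/8}$. In the third we integrate by parts on each $\Om_i$. By \eqref{eS1} and \eqref{etr}, it is bounded by a constant times
\[
\sum_i\Big(\norm{(S_\de u)_i}_{H^2(\Om)}\norm v_0+\norm{\na(S_\de u)_i}_\Ga\norm{v_i}_\Ga\Big)\lesssim\frac h\de+\Big(\frac h\de\Big)^{1/2}\lesssim\ep^{1/2}.
\]
This proves the second estimate.
\end{proof}

\begin{theorem}\label{tstab}
Assume \eqref{W}, and either {\rm(C)} or {\rm(R)}. Then there are constants $M\ge1$, $H_*>0$ and $\beta>0$ such that
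\begin{equation}\label{einfsup}
\rho_h(u)\ge\beta\tn u\qquad\forall u\in V_h,\quad\text{whenever }Mh\le H\le H_* .
\end{equation}
\end{theorem}
\begin{proof}
We show that no function $u$ as in Lemma~\ref{lkey} exists if $\ep$ is a small enough fixed number and $H\le H_*$. Then \eqref{einfsup} holds with $M=\ep^{-2}$ and $\beta=\ep^2$.

\emph{Case} (C). Suppose that $u$ is such a function. Since $\operatorname{Im}a_H(u,u)=\operatorname{Im}\ga\,H^{-1}\norm{[u]}_\Ga^2$, we have
\begin{equation}\label{ejump}
H^{-1/2}\norm{[u]}_\Ga\lesssim\ep .
\end{equation}
Let $y=u-S_\de u$ and $\zeta=(S_\de u)_1-(S_\de u)_2\in H^2(\Om)$, so that $\zeta=[u]-[y]$ on $\Ga$. From \eqref{etr}, \eqref{eS1}, \eqref{ejump} and Lemma~\ref{lkey},
\[
\norm\zeta_\Ga\lesssim\ep H^{1/2}+\de^{1/2}\ep^{1/16}\lesssim\de^{1/2}\ep^{1/16},\qquad\norm\zeta_{H^1(\Ga)}\lesssim\de^{-1/2}.
\]
Interpolation gives $\norm\zeta_{H^{1/2}(\Ga)}\lesssim\ep^{1/32}$. Also $\norm{[y]}_{H^{1/2}(\Ga)}\lesssim\norm y_1\lesssim\ep^{1/8}$. Hence there is $\psi\in X$ with $[\psi]=[u]$ and $\norm\psi_1\lesssim\ep^{1/32}$.

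Put $w=u-\psi\in H^1_0(\Om)$. For $z\in H^1_0(\Om)$,
\[
a(w,z)=a_H(u,z)+\ip{[u]}{\La(\si\na z)}-a(\psi,z).
\]
By Lemma~\ref{lkey}, \eqref{eLa} and \eqref{ejump}, this is $\lesssim\ep^{1/32}\norm z_1$ in modulus. Then \eqref{W} gives $\norm w_1\lesssim\ep^{1/32}$. Therefore $1=\tn u\lesssim\ep^{1/32}$, which is false for small $\ep$.

\emph{Case} (R). By Lemma~\ref{lkey} it suffices to find $H_*$ such that
\begin{equation}\label{econt}
\tn u\lesssim\rho(u)\qquad\forall u\in X,\quad H\le H_* .
\end{equation}
Given $u\in X$, let $U\in H^1_0(\Om)$ equal $u_j$ in $\Om_j$ and $Ru_j$ in $\Om_i$. Put $W=u-U$. Then $W=0$ in $\Om_j$, $[W]=[u]$, and $\tn U+\tn W\lesssim\tn u$. Since $a_H$ is Hermitian and $\varsigma_i=-\varsigma_j$,
\[
\varsigma_j\operatorname{Re}a_H(u,U-W)=\varsigma_ja(U,U)+\varsigma_ia_H(W,W).
\]
By \eqref{edom} and \eqref{eyoung},
\begin{align*}
\varsigma_ja(U,U)&\ge(1-\theta)A_j(u)-C\norm U_0^2,\\
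\varsigma_ia_H(W,W)&\ge\tfrac12A_i(W)+\big(\ga_0-2C_0\norm{\si_i}_{L^\infty}\big)H^{-1}\norm{[W]}_\Ga^2-C\norm W_0^2 .
\end{align*}
Since $R$ is bounded, it follows that
\begin{equation}\label{egard}
\tn u^2\lesssim|a_H(u,U-W)|+\norm U_0^2+\norm W_0^2 .
\end{equation}

If \eqref{econt} fails for every $H_*$, there are $H_n\to0$ and $u_n\in X$ with $\tn{u_n}=1$ and $\rho(u_n)\to0$. A subsequence converges weakly in $X$ to some $u$. Since $\norm{[u_n]}_\Ga\le H_n^{1/2}$, we have $u\in H^1_0(\Om)$. For $z\in H^1_0(\Om)$, \eqref{eLa} gives
\[
|a(u_n,z)|\lesssim\rho(u_n)\norm z_1+\norm{\na z}_{L^2(\Om_{H_n})}\to0 .
\]
So $u=0$ by \eqref{W}. Then $U_n$ and $W_n$ tend to zero weakly in $X$, hence strongly in $L^2(\Om)$. This contradicts \eqref{egard}.
\end{proof}

For $f\in L^2(\Om)$, let $Tf$ and $T_hf$ be the solutions of \eqref{eP} and \eqref{eipfem}. Put
\[
e(f)=\inf_{v_h\in V_h}\tn{Tf-v_h}+\eta_H(\si\na Tf),\qquad e_*=\sup_{\norm f_0=1}e(f).
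\]

\begin{theorem}\label{terr}
Under the assumptions of Theorem~\ref{tstab}, let $Mh\le H\le H_*$. Then \eqref{eipfem} has a unique solution, and
\begin{equation}\label{eerr}
\tn{(T-T_h)f}\lesssim e(f),\qquad|((T-T_h)f,g)|\lesssim e(f)\,e(g)\qquad\forall f,g\in L^2(\Om).
\end{equation}
Moreover, $e_*\to0$ as $H\to0$. If $u=Tf$ and $1/2<s\le p$, then
\begin{equation}\label{erate}
e(f)\lesssim H^s\sum_{i=1}^2\big(\norm u_{H^{1+s}(\Om_i)}+\norm{\si\na u}_{H^s(\Om_i)}\big).
\end{equation}
For $0<s<1/2$ the same bound holds with $H\norm f_0$ added to the right-hand side.
\end{theorem}
\begin{proof}
Unique solvability follows from \eqref{einfsup}. Let $u=Tf$ and $\xi=u-T_hf$. By \eqref{econs},
\begin{equation}\label{eorth}
a_H(\xi,v_h)=\Phi_H(\si\na u,v_h)\qquad\forall v_h\in V_h .
\end{equation}
Hence $\rho_h(T_hf-v_h)\lesssim\tn{u-v_h}+\eta_H(\si\na u)$ for every $v_h\in V_h$, and \eqref{einfsup} gives the first estimate in \eqref{eerr}.

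Let $z=Tg$. Since $[z]=0$, we have $a_H(\xi,z)=\overline{a_H(z,\xi)}$ and $\Phi_H(\si\na u,z)=0$. So \eqref{econs} and \eqref{eorth} give, for every $v_h\in V_h$,
\[
(\xi,g)=a_H(\xi,z-v_h)+\Phi_H(\si\na u,v_h-z)-\overline{\Phi_H(\si\na z,\xi)} .
\]
This proves the second estimate.

The operator $T:L^2(\Om)\to H^1_0(\Om)$ is compact. Thus, as $f$ ranges over the unit ball, $Tf$ stays in a compact subset of $H^1_0(\Om)$. The fields $\si\na Tf$ stay in a compact subset of $L^2(\Om)^d$ and have bounded divergence. Since $U_h\subset V_h$, density and Lemma~\ref{lcons}(ii) give $e_*\to0$.

Finally, \eqref{eSZ} and the bound $\tn\cdot\lesssim N_h(\cdot)$ control the first term of $e(f)$ as claimed in \eqref{erate}. For the second term use Lemma~\ref{lcons}(i) if $s>1/2$. If $s<1/2$, piecewise $H^s$ functions belong to $H^s(\Om)$, and the infimum in Lemma~\ref{lcons}(ii) is $\lesssim H^s\norm\tau_{H^s(\Om)}$.
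\end{proof}

We now compare the eigenvalue problems $a(u,v)=\lambda(u,v)$ on $H^1_0(\Om)$ and $a_H(u_h,v_h)=\lambda_h(u_h,v_h)$ on $V_h$.

\begin{theorem}\label{teig}
Under the assumptions of Theorem~\ref{tstab}, let $H\to0$ with $Mh\le H$.
\begin{enumerate}
\item[{\rm(i)}] A compact subset of $\mathbb C$ that contains no eigenvalue eventually contains no discrete eigenvalue.
\item[{\rm(ii)}] An eigenvalue $\lambda$ of multiplicity $m$ is the limit of exactly $m$ discrete eigenvalues $\lambda_h$, counted with algebraic multiplicity. They satisfy
\[
|\lambda-\lambda_h|\le C_\lambda\max_\phi e(\phi)^2,
\]
where $\phi$ runs over the normalized eigenfunctions for $\lambda$.
\end{enumerate}
In particular, $|\lambda-\lambda_h|=O(H^{2s})$ if these eigenfunctions have the regularity in \eqref{erate}. In case {\rm(R)} all discrete eigenvalues are real.
\end{theorem}
\begin{proof}
The eigenvalues are the reciprocals of the nonzero eigenvalues of the compact operators $T$ and $T_h$ on $L^2(\Om)$, and $T$ is self-adjoint. By Theorem~\ref{terr}, $\norm{T-T_h}\lesssim e_*\to0$. This gives (i) and the count in (ii) \cite[Section 7]{bo91}. Let $\mathcal E$ be the eigenspace, with orthonormal basis $\phi_1,\dots,\phi_m$. By \cite[Theorem 7.3]{bo91},
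\[
|\lambda^{-1}-\lambda_h^{-1}|\le C_\lambda\Big(\sum_{k,l}|((T-T_h)\phi_k,\phi_l)|+\norm{(T-T_h)|_{\mathcal E}}\,\norm{(T-T_h^*)|_{\mathcal E}}\Big).
\]
The adjoint $T_h^*$ is the discrete solution operator for the penalty $\bar\ga$. So \eqref{eerr} bounds every term.
\end{proof}

\begin{remark}\rm
The choice $H=Mh$ gives the optimal orders $h^s$ and $h^{2s}$. The ratio $M$ depends on the problem, and our proof gives no useful value for it. The choice $H=h|\log h|$ works for small $h$ without knowledge of $M$, at the cost of logarithmic factors. Unlike those of \cite{wx10}, our constants are not explicit in $p$. We do not address the conditioning of the matrix for small cuts, or contrasts in the critical set.
\end{remark}

\section{Error estimates for Maxwell's equations}\label{sec-5}
Let $d=3$, $\lambda\in\mathbb C\setminus\{0\}$ and $f\in H(\dv;\Om)$. Let $\mu$ be a bounded, real symmetric, uniformly positive definite matrix field. In this section we allow $\si=-\kappa\si_1$ in $\Om_1$ with a complex number $\kappa$. We need only one property of the scalar method:
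\begin{itemize}
\item[(S)] for the given $\si$ and $\ga$, \eqref{einfsup} holds with some real $c$ and some $M$, $H_*$, $\beta$.
\end{itemize}
For $\kappa>0$ this is supplied by Theorem~\ref{tstab}.

Let $\mathcal N_h\subset H_0(\curl;\Om)$ be the N\'ed\'elec space of the first kind of order $p$ on the same mesh, so that $\na U_h\subset\mathcal N_h$. We use the $L^2$-orthogonal decompositions
\[
H_0(\curl;\Om)=Z\oplus\na H^1_0(\Om),\qquad\mathcal N_h=Z_h\oplus\na U_h .
\]
We also use the discrete compactness property \cite{k89,h02}: a sequence of fields in $Z_h$, with $h\to0$, that is bounded in $H(\curl)$ has a subsequence converging in $L^2(\Om)^3$ to an element of $Z$.

For pairs $\mathbf u=(E^0,\phi)$ and $\mathbf v=(F^0,\psi)$ in $H_0(\curl;\Om)\times X$, write $E=E^0+\na\phi$ and $F=F^0+\na\psi$. Set $\norm{\mathbf u}_Y=\norm{E^0}_{H(\curl)}+\tn\phi$ and
\begin{align*}
b_H(\mathbf u,\mathbf v)={}&(\mu^{-1}\curl E^0,\curl F^0)\\
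&-\lambda\Big((\si E,F)-\ip{\La(\si E)}{[\psi]}-\ip{[\phi]}{\La(\bar\si F)}+\frac\ga H\ip{[\phi]}{[\psi]}\Big),\\
L(\mathbf v)={}&(f,F^0)-(\dv f,\psi).
\end{align*}
By \eqref{eLa}, $b_H$ is bounded uniformly in $H$. The method is to find $\mathbf u_h\in Y_h:=Z_h\times V_h$ with
\begin{equation}\label{eMh}
b_H(\mathbf u_h,\mathbf v)=L(\mathbf v)\qquad\forall\mathbf v\in Y_h .
\end{equation}
The constraint defining $Z_h$ can be imposed in the usual way with a multiplier in $U_h$.

\begin{lemma}\label{llim}
Let $H_n\to0$, and let $\mathbf u_n=(E_n^0,\phi_n)\in Y_{h_n}$ be bounded in $\norm\cdot_Y$. Suppose that $b_{H_n}(\mathbf u_n,\cdot)-L$ tends to zero in the dual norm of $Y_{h_n}$. Then a subsequence of $(E^0_n,\phi_n)$ converges in $L^2$ to some $(E^0,\phi)\in Z\times H^1_0(\Om)$, and $E^0+\na\phi$ solves \eqref{eM}.
\end{lemma}
\begin{proof}
Discrete compactness and Rellich's theorem give a subsequence that converges strongly in $L^2$ and weakly in $H(\curl)\times X$. The limit has $[\phi]=0$.

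Given $F\in H_0(\curl;\Om)$, choose $F_n\in\mathcal N_{h_n}$ with $F_n\to F$ in $H(\curl)$. Write $F_n=F_n^0+\na z_n$ with $F^0_n\in Z_{h_n}$ and $z_n\in U_{h_n}$. Testing with the bounded sequence $(F_n^0,z_n)$ gives
\[
(\mu^{-1}\curl E_n^0,\curl F_n)-\lambda(\si E_n,F_n)+\lambda\ip{[\phi_n]}{\La(\bar\si F_n)}-(f,F_n)\to0 .
\]
By \eqref{eLa}, the third term is $\lesssim\norm{F_n}_{L^2(\Om_{H_n})}\to0$. The limit is the weak form of \eqref{eM}.
\end{proof}

\begin{theorem}\label{tmax}
Assume {\rm(S)}, and assume that \eqref{eM} with $f=0$ has only the trivial solution. Then there is $H_1>0$ such that $b_H$ satisfies a uniform inf-sup condition on $Y_h$ for $Mh\le H\le H_1$. Problem \eqref{eM} has a unique solution $E=E^0+\na\phi$, with $\mathbf u=(E^0,\phi)\in Z\times H^1_0(\Om)$, and
\[
\norm{\mathbf u-\mathbf u_h}_Y\lesssim\inf_{F\in\mathcal N_h}\norm{E^0-F}_{H(\curl)}+\inf_{\psi\in V_h}\tn{\phi-\psi}+\eta_H(\si E).
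\]
The right-hand side tends to zero as $H\to0$.
\end{theorem}
\begin{proof}
Suppose that the inf-sup condition fails. Then there is a sequence as in Lemma~\ref{llim}, with $f=0$, $Mh_n\le H_n$ and $\norm{\mathbf u_n}_Y=1$. By uniqueness and the orthogonality of the decomposition, $E_n^0\to0$ and $\phi_n\to0$ in $L^2$ along a subsequence. For $\psi\in V_{h_n}$,
\[
a_{H_n}(\phi_n,\psi)=-\lambda^{-1}b_{H_n}(\mathbf u_n,(0,\psi))+(c\phi_n,\psi)-(\si E_n^0,\na\psi)+\ip{\La(\si E_n^0)}{[\psi]} .
\]
So $\rho_{h_n}(\phi_n)\to0$, and (S) gives $\tn{\phi_n}\to0$. Testing with $(E_n^0,0)$ now gives $\norm{\curl E_n^0}_0\to0$. This contradicts $\norm{\mathbf u_n}_Y=1$.

The solutions of \eqref{eMh} are therefore bounded, and Lemma~\ref{llim} shows that \eqref{eM} has a solution. It satisfies $\lambda\dv(\si E)=-\dv f$. Hence
\[
b_H(\mathbf u,\mathbf v)=L(\mathbf v)-\lambda\Phi_H(\si E,\psi)\qquad\forall\mathbf v=(F^0,\psi)\in Y_h .
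\]
As in Theorem~\ref{terr}, this yields the error estimate with $Z_h$ in place of $\mathcal N_h$. If $F=F^0+\na z\in\mathcal N_h$, then $\norm{\na z}_0^2=(F-E^0,\na z)$, so $\norm{\na z}_0\le\norm{E^0-F}_0$. Thus the infima over $Z_h$ and $\mathcal N_h$ are equivalent. Convergence follows from density and Lemma~\ref{lcons}(ii).
\end{proof}

We turn to dispersive materials. Let $\lambda=\omega^2$ and $\kappa=\kappa(\omega)$, where $\kappa$ is holomorphic on an open set $\mathcal O\subset\mathbb C\setminus\{0\}$. Fix $i\in\{1,2\}$ and $\ga_0>2C_0\norm{\si_i}_{L^\infty}$. Put
\[
t_1=-\kappa(\omega),\qquad t_2=1,\qquad\ga=t_i\ga_0 .
\]
Assume that each value of $\kappa$ is either nonreal, or is positive and such that side $i$ is dominated for the pair $(\kappa\si_1,\si_2)$. We call $\omega$ an eigenvalue if the homogeneous problem \eqref{eM} has a nontrivial solution, and a discrete eigenvalue if the homogeneous problem \eqref{eMh} has one.

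\begin{theorem}\label{tdisp}
For each compact set $\mathcal K\subset\mathcal O$ there is $M$ such that the following hold as $H\to0$ with $Mh\le H$.
\begin{enumerate}
\item[{\rm(i)}] Every limit point in $\mathcal K$ of discrete eigenvalues is an eigenvalue.
\item[{\rm(ii)}] Every isolated eigenvalue in the interior of $\mathcal K$ is a limit of discrete eigenvalues.
\end{enumerate}
\end{theorem}
\begin{proof}
We first check (S) at each $\omega\in\mathcal O$. Suppose $\kappa>0$. By \eqref{egard}, restricted to $H^1_0(\Om)$, the Hermitian form $a$ is Fredholm of index zero. It is injective when $c$ is a nonreal constant. By the analytic Fredholm theorem, \eqref{W} holds for some real constant $c$, and Theorem~\ref{tstab} applies.

Suppose $\kappa$ is nonreal, and take $c=0$. For $v\in X$ put $J=H^{-1}\norm{[v]}_\Ga^2$ and
\[
P_l=A_l(v)-2\operatorname{Re}\ip{\La(\si_l\na v_l)}{[v]},\qquad l=1,2 .
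\]
Then $a_H(v,v)=t_i(P_i+\ga_0J)+t_jP_j$. Since $t_1$ and $t_2$ are linearly independent over $\R$, we have $|P_i+\ga_0J|+|P_j|\lesssim|a_H(v,v)|$. By \eqref{eyoung}, $A(v)+J\lesssim|a_H(v,v)|$. The Poincar\'e inequality $\norm v_0^2\lesssim A(v)+\norm{[v]}_\Ga^2$ now gives (S).

By \eqref{eLa}, the forms $a_H$ and $b_H$ are locally Lipschitz in $\omega$ in operator norm, uniformly in $H$. A uniform inf-sup condition at one point therefore persists in a fixed neighbourhood of it. Covering $\mathcal K$ by finitely many neighbourhoods gives one $M$ for which (S) holds at every point of $\mathcal K$. Applying the same perturbation argument to Theorem~\ref{tmax} proves (i).

For (ii), let $\omega_0$ be the eigenvalue and $E_*\ne0$ an eigenfunction. Take any small closed disc in $\mathcal K$ centred at $\omega_0$ with no eigenvalue on its boundary. By Theorem~\ref{tmax} and a covering argument, $b_H$ is uniformly stable on the boundary circle for small $H$.

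Suppose that, along some sequence $H_n\to0$, the disc contains no discrete eigenvalue. For fixed $f\in C_0^\infty(\Om)^3$, the solution of \eqref{eMh} is then holomorphic in $\omega$ on the disc. By the maximum principle it is bounded at $\omega_0$, uniformly in $n$. Lemma~\ref{llim} shows that \eqref{eM} is solvable at $\omega_0$. Test this equation with $\bar E_*$. Since $\mu$ and $\si$ are symmetric, we get $\int_\Om f\cdot E_*=0$. As $f$ was arbitrary, $E_*=0$, a contradiction.
\end{proof}

\section{Proofs of Lemmas~\ref{ltrace} and~\ref{lsmooth}}\label{sec-6}

\subsection{The one-sided inverse trace inequality}
As in \cite{wx10}, we reduce the estimate to one dimension along rays from an apex. Since $\Ga$ is only Lipschitz, we choose the apex and the ray as Brudnyi and Ganzburg do \cite{bg73}. We use the Remez inequality: a real polynomial $g$ of degree at most $p-1$ satisfies
\[
\sup_{[0,L]}|g|\le(4L/|G|)^{p-1}\sup_G|g|
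\]
for every measurable set $G\subset[0,L]$ of positive length.

It suffices to treat a scalar polynomial $q$. Put $m^2=|D_Q|^{-1}\norm q_{L^2(D_Q)}^2$ and $G=\{x\in D_Q:|q(x)|^2\le2m^2\}$. Then $|G|\ge|D_Q|/2\ge|Q|/4$. Let the apex $x_0\in\overline Q$ be a point where $|q|$ is largest. After multiplying $q$ by a unimodular constant, we may assume $q(x_0)\ge0$.

For a unit vector $\vartheta$, let $L(\vartheta)$ and $l(\vartheta)$ be the lengths of the intersections of the ray $x_0+\R_+\vartheta$ with $\overline Q$ and with $G$. Polar coordinates give
\[
\int L^{d-1}l\,d\vartheta\ge|G|\ge\frac{|Q|}4=\frac1{4d}\int L^d\,d\vartheta .
\]
So some ray has $l\ge L/(4d)>0$. The Remez inequality for $\operatorname{Re}q$ on this ray gives $\sup_Q|q|\le\sqrt2\,(16d)^{p-1}m$. Since $|D_Q|\ge H^d/2$, this is the first estimate. The second follows because $\Ga\cap Q$ has surface measure $\lesssim H^{d-1}$. \qed

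\subsection{The smoothing operator}
Fix $i$. By the Lipschitz property there are finitely many open balls $O_k$ covering $\overline\Om_i$, vectors $e_k$, and a number $r>0$ such that each $O_k$ is of one of three types for all $\de\le H_0$. We decrease $H_0$ if necessary.
\begin{itemize}
\item $\overline O_k\subset\Om_i$ and $e_k=0$.
\item $O_k$ meets $\Ga$, $\overline O_k\subset\Om$, and $B(x+\de e_k,r\de)\subset\Om_i$ for all $x\in O_k\cap\overline\Om_i$.
\item $i=2$, $O_k$ meets $\partial\Om$, $\overline O_k\cap\overline\Om_1=\emptyset$, and $B(x+\de e_k,r\de)\cap\Om=\emptyset$ for all $x\in O_k\cap\partial\Om$.
\end{itemize}
Choose $0\le\chi_k\in C_0^\infty(O_k)$ with $\sum_k\chi_k=1$ on $\overline\Om_i$. Let $\varrho\ge0$ be a smooth function with integral one, supported in the unit ball. Extend $v_i^e$ by zero outside $\Om$, and set
\[
w_k(x)=\int\varrho(y)\,v_i^e(x+\de e_k+r\de y)\,dy,\qquad(S_\de v)_i=\sum_k\chi_kw_k .
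\]
This function vanishes on $\partial\Om$. The standard estimates for mollifiers give
\[
\de^{-1}\norm{w_k-v_i^e}_{L^2(\R^d)}+\norm{w_k}_{H^1(\R^d)}+\de\norm{w_k}_{H^2(\R^d)}\lesssim\norm v_1,
\]
and \eqref{eS1} follows.

In $\Om_i$ we have $\sum_k\na\chi_k=0$, so
\[
\na(S_\de v)_i=\sum_k\chi_k\na w_k+\sum_k(w_k-v_i)\na\chi_k .
\]
The second sum has $L^2$ norm $\lesssim\de\norm v_1$. Write $\xi=\de e_k+r\de y$ and apply Jensen's inequality to the first sum. This gives
\[
A_i(S_\de v)\le\sum_k\int\varrho(y)\int_{\Om_i}\chi_k(x)\si_i(x)\na v_i^e(x+\xi)\cdot\overline{\na v_i^e(x+\xi)}\,dx\,dy+C\de\norm v_1^2 .
\]
Since $\chi_k\si_i$ is Lipschitz, evaluating it at $x+\xi$ instead of $x$ changes the right-hand side by at most $C\de\norm v_1^2$. For $x\in O_k\cap\Om_i$ and small $H_0$, the point $x+\xi$ lies either in $\Om_i$ or outside $\Om$, where $\na v_i^e=0$. After the substitution $x\mapsto x-\xi$, the inner integral is therefore at most $\int_{\Om_i}\chi_k\si_i\na v_i\cdot\na\bar v_i$. Summing over $k$ and $i$ proves \eqref{eS2}. \qed

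\begin{thebibliography}{99}\small
\bibitem{al24} A.~Abdulle and S.~Lemaire, An optimization-based method for sign-changing elliptic PDEs, ESAIM Math. Model. Numer. Anal. 58 (2024).
\bibitem{b73} I.~Babu\v ska, The finite element method with Lagrangian multipliers, Numer. Math. 20 (1973), 179--192.
\bibitem{bo91} I.~Babu\v ska and J.~Osborn, Eigenvalue problems, in Handbook of Numerical Analysis II, North-Holland, 1991, 641--787.
\bibitem{bcc18} A.-S.~Bonnet-Ben Dhia, C.~Carvalho and P.~Ciarlet Jr., Mesh requirements for the finite element approximation of problems with sign-changing coefficients, Numer. Math. 138 (2018), 801--838.
\bibitem{bcc12} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and P.~Ciarlet Jr., $T$-coercivity for scalar interface problems between dielectrics and metamaterials, ESAIM Math. Model. Numer. Anal. 46 (2012), 1363--1387.
\bibitem{bcc14} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and P.~Ciarlet Jr., $T$-coercivity for the Maxwell problem with sign-changing coefficients, Comm. Partial Differential Equations 39 (2014), 1007--1031.
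\bibitem{bg73} Yu.~Brudnyi and M.~Ganzburg, On an extremal problem for polynomials in $n$ variables, Math. USSR Izv. 7 (1973).
\bibitem{bep24} E.~Burman, A.~Ern and J.~Preuss, A stabilized hybridized Nitsche method for sign-changing elliptic PDEs, preprint, 2024.
\bibitem{ccc17} C.~Carvalho, L.~Chesnel and P.~Ciarlet Jr., Eigenvalue problems with sign-changing coefficients, C. R. Math. 355 (2017), 671--675.
\bibitem{cc13} L.~Chesnel and P.~Ciarlet Jr., $T$-coercivity and continuous Galerkin methods: application to transmission problems with sign changing coefficients, Numer. Math. 124 (2013), 1--29.
\bibitem{ciarlet22} P.~Ciarlet Jr., On the approximation of electromagnetic fields by edge finite elements. Part 4: analysis of the model with one sign-changing coefficient, Numer. Math. 152 (2022).
\bibitem{clr23} P.~Ciarlet Jr., D.~Lassounon and M.~Rihani, An optimal control-based numerical method for scalar transmission problems with sign-changing coefficients, SIAM J. Numer. Anal. 61 (2023).
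\bibitem{fw09} X.~Feng and H.~Wu, Discontinuous Galerkin methods for the Helmholtz equation with large wave number, SIAM J. Numer. Anal. 47 (2009), 2872--2896.
\bibitem{halla23} M.~Halla, On the approximation of dispersive electromagnetic eigenvalue problems in two dimensions, IMA J. Numer. Anal. 43 (2023).
\bibitem{hho24} M.~Halla, T.~Hohage and F.~Oberender, A new numerical method for scalar eigenvalue problems in heterogeneous, dispersive, sign-changing materials, preprint, 2024.
\bibitem{ho24} M.~Halla and F.~Oberender, On the instabilities of naive FEM discretizations for PDEs with sign-changing coefficients, preprint.
\bibitem{hh02} A.~Hansbo and P.~Hansbo, An unfitted finite element method, based on Nitsche's method, for elliptic interface problems, Comput. Methods Appl. Mech. Engrg. 191 (2002), 5537--5552.
\bibitem{h02} R.~Hiptmair, Finite elements in computational electromagnetism, Acta Numer. 11 (2002), 237--339.
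\bibitem{k89} F.~Kikuchi, On a discrete compactness property for the N\'ed\'elec finite elements, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989), 479--490.
\bibitem{lr18} C.~Lehrenfeld and A.~Reusken, Analysis of a high-order unfitted finite element method for elliptic interface problems, IMA J. Numer. Anal. 38 (2018), 1351--1387.
\bibitem{s98} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.
\bibitem{sz90} L.~R.~Scott and S.~Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. 54 (1990), 483--493.
\bibitem{wx10} H.~Wu and Y.~Xiao, An unfitted $hp$-interface penalty finite element method for elliptic interface problems, arXiv:1007.2893, 2010.
\end{thebibliography}
\end{document}
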